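\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\htwo}{{H^{2|2}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mubig}{\mu^{\mathrm{big}}_{i_0}}

\begin{document}

\begin{center}
{\LARGE A short proof of the convergence of\\[1mm]
vertex-reinforced jump processes to the extended\\[2mm]
supersymmetric hyperbolic sigma model}\\[4mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

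\begin{abstract}
Merkl, Rolles, and Tarr\`es proved that the crossing numbers, local times,
endpoints, and last exit trees of the time-changed vertex-reinforced jump
process, observed on two timescales, converge jointly to an extension of the
supersymmetric hyperbolic sigma model. We give a short, self-contained proof.
In a fixed environment, the compensated crossing numbers converge to white
noise on the directed edges. The limiting currents and the limiting
fluctuations of the local times are the sourceless part and the gradient part
of this noise. The normalization of the model is proved along the way. The
argument also relaxes the condition $\sigma'\gg\sigma^2$ on the timescales to
$\sigma'\gg\sigma$, which is sharp.
\end{abstract}

\section{Introduction and results}

\subsection{The extended susy hyperbolic sigma model}

Zirnbauer's supersymmetric hyperbolic nonlinear sigma model \cite{Z,DSZ}, or
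$\htwo$ model, can be written as the joint law of two real fields $s,u$ and a
spanning tree of a finite graph. Merkl, Rolles, and Tarr\`es \cite{MRT} added
to it two currents, two vertices, a second tree, and a copy of $u$. We recall
their definition.

Let $G=(V,E)$ be a finite connected simple graph with $n=|V|-1\ge1$, edge
weights $W_{ij}=W_{ji}>0$, and a reference vertex $i_0$. We write $\vec E$ for
the set of edges taken with both directions and $\T$ for the set of undirected
spanning trees. For $a\in V$, let $\Omega_a=\{\phi\in\R^V:\phi_a=0\}$, with
Lebesgue measure $d\phi=\prod_{i\ne a}d\phi_i$. For $y\in\R^V$ and
$x\in\R^{\vec E}$, put
\[
(\nabla y)_{ij}=y_i-y_j,\qquad
(\dv x)_i=\sum_{j:\{i,j\}\in E}(x_{ij}-x_{ji}).
\]
The space of sourceless currents is $\cH=\{\kappa\in\R^{\vec E}:\dv\kappa=0\}$.
Fix a directed spanning tree $\vec T_0$. The values $\kappa_{ij}$ with
$(i,j)\in\vec E\setminus\vec T_0$ are linear coordinates on $\cH$, and
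$d\kappa_\cH$ denotes Lebesgue measure in these coordinates. For positive edge
weights $C$ and $\phi\in\R^V$, we set
\[
\Delta(C)=\sum_{T\in\T}\prod_{e\in T}C_e,\qquad
C^\phi_{ij}=C_{ij}e^{\phi_i+\phi_j},\qquad
\omega(\phi)=\tfrac12W^\phi .
\]

\begin{definition}{\bf (Extended $\htwo$ model \cite{MRT})}
The measure $\mubig$ of the variables
$(\kappa,\kappa',s,v,u,i_1,i_1',T,T')\in\cH^2\times\Omega_{i_0}^3\times V^2\times\T^2$
is carried by $\{v=u\}$. With $\omega=\omega(u)$, it has the density
\begin{align}
&\frac{4^n}{(2\pi)^{2|E|}}
\exp\Big(\sum_{\{i,j\}\in E}W_{ij}\Big(1-\cosh(u_i-u_j)
-\frac12e^{u_i+u_j}(s_i-s_j)^2\Big)\Big)\prod_{i\ne i_0}e^{-u_i}\nonumber\\
&\quad\cdot
\frac{\prod_{e\in T}\omega_e\prod_{e\in T'}\omega_e}{\prod_{e\in E}\omega_e^2}
\exp\Big(-\sum_{(i,j)\in\vec E}
\frac{\kappa_{ij}^2+(\kappa'_{ij})^2}{2\omega_{ij}}\Big)
\frac{e^{2u_{i_1}+2u_{i_1'}}}{\big(\sum_{i\in V}e^{2u_i}\big)^2}
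\label{eq:big}
\end{align}
with respect to $d\kappa_\cH\,d\kappa'_\cH\,ds\,du$ and counting measure in
$i_1,i_1',T,T'$.
\end{definition}

\paragraph{Product form.}
For positive edge weights $C$ and $a\in V$, define two measures on $\Omega_a$:
\begin{align}
\nu_{C,a}(d\phi)&=\frac{\sqrt{\Delta(C^\phi)}}{(2\pi)^{n/2}}
\exp\Big(\sum_{\{i,j\}\in E}C_{ij}\big(1-\cosh(\phi_i-\phi_j)\big)\Big)
\prod_{i\ne a}e^{-\phi_i}\,d\phi,\label{eq:nu}\\
\gamma_{C,a}(dy)&=\frac{\sqrt{\Delta(C)}}{(2\pi)^{n/2}}
\exp\Big(-\frac12\sum_{\{i,j\}\in E}C_{ij}(y_i-y_j)^2\Big)\,dy.\label{eq:gamma}
\end{align}
The second one is the Gaussian free field pinned at $a$. It is a probability
measure by the matrix-tree theorem (Fact \ref{fact:tree}). We abbreviate
$\nu=\nu_{W,i_0}$. For $\phi\in\Omega_{i_0}$ and $\omega=\omega(\phi)$, let
$\gamma^\phi=\gamma_{2\omega,i_0}$, and define a measure on $\cH$ and a
probability measure on $V\times\T$ by
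\begin{align}
\eta^\phi(d\kappa)&=\frac{\sqrt{\Delta(2\omega)}}
{(2\pi)^{|E|-n/2}\prod_{e\in E}\omega_e}
\exp\Big(-\sum_{(i,j)\in\vec E}\frac{\kappa_{ij}^2}{2\omega_{ij}}\Big)\,
d\kappa_\cH,\label{eq:eta}\\
\tau^\phi(a,T)&=\frac{e^{2\phi_a}}{\sum_{i\in V}e^{2\phi_i}}\cdot
\frac{\prod_{e\in T}\omega_e}{\Delta(\omega)}.\label{eq:tau}
\end{align}
Multiplying the densities gives
\begin{equation}\label{eq:product}
\mubig=\nu(du)\,\delta_u(dv)\;\gamma^u(ds)\;\eta^u(d\kappa)\,\eta^u(d\kappa')\;
\tau^u(i_1,T)\,\tau^u(i_1',T').
\end{equation}
Indeed, the powers of $2\pi$ combine to $(2\pi)^{-2|E|}$, the tree polynomials
combine to $\Delta(2\omega)^2/\Delta(\omega)^2=4^n$, and all other factors
appear in \eqref{eq:big} as they stand.

\paragraph{Aim of this paper.}
The main theorem of \cite{MRT} identifies $\mubig$ as a weak limit of
observables of the vertex-reinforced jump process. We reprove it by following
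\eqref{eq:product}: the factor $\nu$ is the law of a random environment, and
the other factors describe the long-time behavior of a finite Markov chain in
that environment. No result on reinforced processes or on the $\htwo$ model is
assumed.

\subsection{Vertex-reinforced jump processes}

The vertex-reinforced jump process (VRJP) starts at $i_0$ and jumps from $i$ to
a neighbor $j$ at rate $W_{ij}L_j$, where $L_j-1$ is the time spent at $j$ so
far. As in \cite{ST,MRT}, we run it with the clock $\sum_i(L_i^2-1)$ and call
the result $Z=(Z_t)_{t\ge0}$. Thus, with
\[
l_i(t)=\int_0^t1_{\{Z_r=i\}}\,dr,\qquad L_i(t)=\sqrt{1+l_i(t)},
\]
the process $Z$ jumps from $i$ to $j$ at rate $\frac12W_{ij}L_j(t)/L_i(t)$. Its
law is denoted by $P_{i_0}$, and $\G_t=\sigma(Z_r:r\le t)$.

For $\phi\in\Omega_{i_0}$ and $b\in V$, let $P_b^\phi$ be the law under which
$Z$ is the Markov jump process started at $b$ with rates
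\begin{equation}\label{eq:q}
q_{ij}=\tfrac12W_{ij}e^{\phi_j-\phi_i}=e^{-2\phi_i}\omega_{ij}(\phi).
\end{equation}
It is irreducible, and reversible with respect to $(e^{2\phi_i})_{i\in V}$.
Expectations are written $\Ex_{i_0}$ and $\Ex_b^\phi$. The next result is due
to Sabot and Tarr\`es \cite{ST}; we include a short proof.

\begin{theorem}{\bf (Mixture representation)}\label{thm:mixture}
The measure $\nu$ has total mass one, and
$P_{i_0}=\int P_{i_0}^\phi\,\nu(d\phi)$.
\end{theorem}

\paragraph{History and sources.}
The VRJP was proposed by Werner and first studied by Davis and Volkov
\cite{DV}. The normalization of $\nu$ was first obtained by supersymmetry in
\cite{DSZ}; other proofs are in \cite{ST,STZ}. Once it is known, the mixture
property follows from a comparison of path densities; see \cite{ST2,CZ}. Our
proof of Theorem \ref{thm:mixture} uses that comparison, and it takes from
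\cite{ST} a change of variables and the idea of a Gaussian approximation at
large weights. In \cite{ST}, one must first show that the local times of the
reinforced process have limiting ratios. We avoid that step by passing to the
limit under the mixture instead.

The proof of the limit theorem in \cite{MRT}, the only one we know of, extends
the method of Keane and Rolles \cite{KR}. It counts paths with prescribed
crossing numbers and last exit tree, expands the resulting density by
Stirling's formula, passes from lattice sums to integrals, and uses the known
normalization of $\nu$ to upgrade vague to weak convergence. Huang, Kious,
Sidoravicius, and Tarr\`es \cite{HKST} give the corresponding exact density for
Markov jump processes. We replace these steps by three classical tools: the
exponential martingale of counting processes \cite{Bre}, the Markov chain on
rooted trees of Anantharam and Tsoucas \cite{AT}, Aldous \cite{A}, and Broder
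\cite{Bro}, and the orthogonal splitting of edge functions into sourceless
currents and gradients \cite[Chapter 2]{LP}.

\subsection{One timescale in a fixed environment}

Let $k_{ij}(t)$ be the number of jumps from $i$ to $j$ up to time $t$. Suppose
that $l_i(t)>0$ for all $i$. Then the edges by which $Z$ last left the vertices
$i\ne Z_t$ before time $t$ form a spanning tree directed towards $Z_t$. Its
undirected version $T(t)\in\T$ is the last exit tree. We also define
\begin{equation}\label{eq:obs}
v_i(t)=\frac12\log\frac{l_i(t)}{l_{i_0}(t)},\qquad
\kappa_{ij}(t)=\frac{k_{ij}(t)-\frac12W_{ij}\sqrt{l_i(t)l_j(t)}}
{\sqrt{l_{i_0}(t)}},
\end{equation}
and, for a given environment $\phi\in\Omega_{i_0}$,
\[
y(t)=\sqrt{l_{i_0}(t)}\,\big(\phi-v(t)\big)\in\Omega_{i_0}.
\]
If some $l_i(t)$ vanishes, these variables get arbitrary fixed values. Under
$P_b^\phi$, almost surely this does not happen for large $t$.

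\begin{theorem}{\bf (Limit in a fixed environment)}\label{thm:single}
For all $\phi\in\Omega_{i_0}$ and $b\in V$, the measure $\eta^\phi$ is a
probability measure, and the $P_b^\phi$-law of
\[
S(t)=\big(\kappa(t),y(t),v(t),(Z_t,T(t))\big)
\]
converges weakly to
$\eta^\phi\otimes\gamma^\phi\otimes\delta_\phi\otimes\tau^\phi$ as $t\to\infty$.
\end{theorem}

\subsection{Two timescales -- the main theorem}

Let $\sigma,\sigma'>0$. Write $l,\kappa,v,T$ for the above quantities at time
$\sigma$. Write $l',\kappa',u,T'$ for the same quantities, in the same order,
computed from the shifted path $(Z_{\sigma+t})_{t\ge0}$ at time $\sigma'$. On
the event $O_{\sigma,\sigma'}=\{l_i>0,\ l_i'>0\text{ for all }i\in V\}$, put
\[
s=\sqrt{l_{i_0}}\,(u-v),\qquad
\Xi_{\sigma,\sigma'}=(\kappa,\kappa',s,v,u,Z_\sigma,Z_{\sigma+\sigma'},T,T').
\]
This is the random vector studied in \cite{MRT}, and $O_{\sigma,\sigma'}$ is
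the event on which it is defined there.

\begin{theorem}{\bf (Convergence to the extended $\htwo$ model)}\label{thm:main}
The measure $\mubig$ is a probability measure. Let $\sigma,\sigma'\to\infty$
with $\sigma/\sigma'\to0$. Then $P_{i_0}(O_{\sigma,\sigma'})\to1$, and for
every bounded continuous
$f:(\R^{\vec E})^2\times\Omega_{i_0}^3\times V^2\times\T^2\to\R$,
\begin{equation}\label{eq:main}
\Ex_{i_0}\big[f(\Xi_{\sigma,\sigma'})\,1_{O_{\sigma,\sigma'}}\big]
\longrightarrow\int f\,d\mubig.
\end{equation}
If instead $\sigma/\sigma'\to\lambda\in(0,\infty)$, the same holds with
$\mubig$ replaced by its image under $s\mapsto\sqrt{1+\lambda}\,s$.
\end{theorem}

The main theorem of \cite{MRT} asserts \eqref{eq:main} as
$\min\{\sigma,\sigma'\sigma^{-2}\}\to\infty$, which is a special case. The last
statement of Theorem \ref{thm:main} shows that $\sigma/\sigma'\to0$ cannot be
relaxed to boundedness of the ratio. The marginals of $\mubig$ computed in
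\cite{MRT} can be read off from \eqref{eq:product}. That paper also contains
exact finite-time densities and local asymptotics with error terms, which we
neither use nor reprove.

\paragraph{Organization of the paper.}
Sections \ref{sec:mixture}, \ref{sec:single}, and \ref{sec:double} prove
Theorems \ref{thm:mixture}, \ref{thm:single}, and \ref{thm:main}, respectively.
Two short Gaussian computations are carried out in Appendices \ref{app:mass}
and \ref{app:split}. Appendix \ref{app:facts} states the textbook facts that
we use.

\section{Proof of the mixture representation}\label{sec:mixture}

Let $N(C,a)$ be the total mass of $\nu_{C,a}$. All we need to know about it in
advance is the following bound. It is proved in Appendix \ref{app:mass} by
Jensen's inequality.

\begin{lemma}{\bf (Mass at large weights)}\label{le:mass}
There is a function $\varepsilon:(0,\infty)\to(0,\infty)$, depending only on
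$G$, with $\varepsilon(\alpha)\to0$ as $\alpha\to\infty$, such that
$|\log N(C,a)|\le\varepsilon(\alpha)$ whenever $a\in V$ and
$\min_eC_e\ge\alpha$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:mixture}]
Let $Q=\int P_{i_0}^\phi\,\nu(d\phi)$, a finite measure by Lemma \ref{le:mass}.
We compute its density with respect to $P_{i_0}$ on $\G_\sigma$ and then let
$\sigma\to\infty$.

\emph{Path densities.} Consider a path on $[0,\sigma]$ from $i_0$ to $a$, and
put $K=\prod_{(i,j)\in\vec E}(W_{ij}/2)^{k_{ij}(\sigma)}$. Under $P_{i_0}$, the
total jump rate at time $t$ is the derivative of
$\sum_{\{i,j\}\in E}W_{ij}L_i(t)L_j(t)$. The product
$\prod_{i\ne Z_t}L_i(t)^{-1}$ starts at $1$, is constant between jumps, and is
multiplied by $L_j(t)/L_i(t)$ at a jump from $i$ to $j$. By Fact
\ref{fact:jump}, the densities of the path under $P_{i_0}$ and $P_{i_0}^\phi$
are therefore
\begin{align*}
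p&=K\prod_{i\ne a}L_i^{-1}\,
\exp\Big(\sum_{\{i,j\}\in E}W_{ij}(1-L_iL_j)\Big),\\
p^\phi&=Ke^{\phi_a}
\exp\Big(-\frac12\sum_{(i,j)\in\vec E}W_{ij}\,l_i\,e^{\phi_j-\phi_i}\Big),
\end{align*}
where $l$ and $L$ are evaluated at time $\sigma$.

\emph{Change of variables.} Put $C_{ij}=W_{ij}L_iL_j$, $h=\phi_a-\log L_a$, and
$\psi_i=\phi_i-\log L_i-h$. The map $\phi\mapsto\psi$ from $\Omega_{i_0}$ to
$\Omega_a$ preserves Lebesgue measure, since its linear part and the inverse of
that part have integer matrices. As $1+l_i=L_i^2$, each edge satisfies
\[
L_iL_j-\cosh(\phi_i-\phi_j)
-\tfrac12\big(l_ie^{\phi_j-\phi_i}+l_je^{\phi_i-\phi_j}\big)
=L_iL_j\big(1-\cosh(\psi_i-\psi_j)\big).
\]
Moreover,
\[
\sqrt{\Delta(W^\phi)}=e^{nh}\sqrt{\Delta(C^\psi)},\qquad
e^{\phi_a}\prod_{i\ne i_0}e^{-\phi_i}\prod_{i\ne a}L_i
=e^{-nh}\prod_{i\ne a}e^{-\psi_i}.
\]
These three identities give $(p^\phi/p)\,\nu(d\phi)=\nu_{C,a}(d\psi)$.
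Integrating, we obtain
\begin{equation}\label{eq:RN}
dQ=N_\sigma\,dP_{i_0}\quad\text{on }\G_\sigma,\qquad\text{where}\quad
N_\sigma=N\big((W_{ij}L_i(\sigma)L_j(\sigma))_{\{i,j\}\in E},Z_\sigma\big).
\end{equation}

\emph{Passage to the limit.} Since $L_i\ge1$, Lemma \ref{le:mass} gives
$|\log N_\sigma|\le\varepsilon(\min_eW_e)$ for all $\sigma$. Under every
$P_{i_0}^\phi$, all local times tend to infinity. By Lemma \ref{le:mass} again,
$N_\sigma\to1$ holds $Q$-almost everywhere. For $A\in\G_t$ and $\sigma\ge t$,
formula \eqref{eq:RN} and bounded convergence now yield
\[
P_{i_0}(A)=\int_AN_\sigma^{-1}\,dQ\longrightarrow Q(A)
\qquad(\sigma\to\infty).
\]
Hence $P_{i_0}=Q$. Comparing total masses gives $\nu(\Omega_{i_0})=1$.
\end{proof}

\section{Proof for one timescale}\label{sec:single}

In this section, $\phi$ and $b$ are fixed and we work under $P_b^\phi$. We
write $\omega=\omega(\phi)$ and $m=\sum_ie^{2\phi_i}$. By Fact
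\ref{fact:ergodic},
\begin{equation}\label{eq:lln}
l_i(t)/t\to e^{2\phi_i}/m\quad\text{and hence}\quad v(t)\to\phi
\qquad\text{almost surely.}
\end{equation}
Let $\xi=(\xi_{ij})_{(i,j)\in\vec E}$ denote white noise on the directed edges,
that is, independent centered Gaussian variables with variances $\omega_{ij}$.

\subsection{White noise and the last exit tree}

Consider the martingales $M_{ij}(t)=k_{ij}(t)-q_{ij}l_i(t)$, $(i,j)\in\vec E$.

\begin{lemma}{\bf (Joint limit of noise and tree)}\label{le:noise}
As $t\to\infty$, the pair
$\big(M(t)/\sqrt{l_{i_0}(t)},\,(Z_t,T(t))\big)$ converges in law to $(\xi,X)$,
where $X$ has law $\tau^\phi$ and is independent of $\xi$.
\end{lemma}

\begin{proof}
By \eqref{eq:lln}, we may replace $M(t)/\sqrt{l_{i_0}(t)}$ by
$\xi(t)=\sqrt{m/t}\,M(t)$.

\emph{The noise.} For purely imaginary $z_{ij}$, the process
\[
\cE_t=\exp\sum_{(i,j)\in\vec E}
\Big(z_{ij}k_{ij}(t)-(e^{z_{ij}}-1)q_{ij}l_i(t)\Big)
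\]
is bounded on bounded time intervals and satisfies
$d\cE_t=\cE_{t-}\sum(e^{z_{ij}}-1)\,dM_{ij}(t)$. So it has mean one. Given
$\theta\in\R^{\vec E}$ and $t$, choose $z=\ii\theta\sqrt{m/t}$. Then
\[
\Ex_b^\phi\big[e^{\ii\langle\theta,\xi(t)\rangle+R_t}\big]=1,\qquad
R_t=-\sum_{(i,j)\in\vec E}(e^{z_{ij}}-1-z_{ij})q_{ij}l_i(t).
\]
Since $l_i(t)\le t$, the variables $R_t$ are uniformly bounded. By \eqref{eq:q}
and \eqref{eq:lln}, they converge almost surely to the constant
$R=\frac12\sum\omega_{ij}\theta_{ij}^2$. Therefore
$\Ex_b^\phi[e^{\ii\langle\theta,\xi(t)\rangle}]\to e^{-R}$, and $\xi(t)\to\xi$
in law.

\emph{The tree} (following \cite{AT,A,Bro}). Identify $(a,T)\in V\times\T$ with
the tree $T$ directed towards the root $a$. Let $X_0$ be any tree with root
$b$. Whenever $Z$ jumps from $a$ to $a'$, update $X_t$ by inserting $(a,a')$
and deleting the edge that leaves $a'$. This defines a Markov jump process on
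$V\times\T$, and $X_t=(Z_t,T(t))$ once all vertices have been visited. It is
irreducible: to reach $(a,T)$, walk to $a$ and make a depth-first tour of $T$.

We check that $\beta(x)=\prod_{(i,j)\in x}q_{ij}$ is a stationary measure. Fix
a tree $x'$ with root $a'$. Adding an edge $(a',j)$ to $x'$ creates one
directed cycle. Deleting the edge $(a,a')$ of this cycle that enters $a'$ gives
a tree $x$ with root $a$, from which the jump to $a'$ leads to $x'$. Every
predecessor $x$ of $x'$ arises from exactly one $j$, and
$\beta(x)q_{aa'}=\beta(x')q_{a'j}$. Summing over $j$ gives the balance equation
at $x'$. By \eqref{eq:q},
\[
\beta(a,T)=\prod_{e\in T}\omega_e\prod_{i\ne a}e^{-2\phi_i},
\]
which is proportional to $\tau^\phi(a,T)$. By Fact \ref{fact:ergodic}, the law
of $X_t$ converges to $\tau^\phi$ from each of the finitely many initial
states.

\emph{Independence.} Put $t'=t-t^{1/4}$. Then
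$\Ex_b^\phi|M_{ij}(t)-M_{ij}(t')|\le2q_{ij}t^{1/4}=o(\sqrt t)$, while
$P_b^\phi(X_t=x\mid\G_{t'})\to\tau^\phi(x)$ uniformly. Replacing $M(t)$ by
$M(t')$, conditioning on $\G_{t'}$, and changing back, we get
\[
\Ex_b^\phi\big[e^{\ii\langle\theta,\xi(t)\rangle}1_{\{X_t=x\}}\big]
=\tau^\phi(x)\,\Ex_b^\phi\big[e^{\ii\langle\theta,\xi(t)\rangle}\big]+o(1)
\longrightarrow\tau^\phi(x)e^{-R}.
\]
This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:single}}

Identify $\Omega_{i_0}$ with $\R^{V\setminus\{i_0\}}$, and let $\dv_0x$ be the
restriction of $\dv x$ to $V\setminus\{i_0\}$. The entries of $\dv x$ sum to
zero, so $\cH=\ker\dv_0$. For $c\in(0,\infty)^{\vec E}$, define
$\Lambda_cy=\dv_0(c\nabla y)$, where the product $c\nabla y$ is taken edge by
edge. Explicitly,
\[
(\Lambda_cy)_i=\sum_{j:\{i,j\}\in E}(c_{ij}+c_{ji})(y_i-y_j),\qquad i\ne i_0.
\]
By Fact \ref{fact:tree}, $\Lambda_c$ is invertible and
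$\det\Lambda_\omega=\Delta(2\omega)$. The following lemma is proved in Appendix
\ref{app:split}.

\begin{lemma}{\bf (Splitting of white noise)}\label{le:split}
Let $y^*=\Lambda_\omega^{-1}\dv_0\xi$ and $\kappa^*=\xi-\omega\nabla y^*$. Then
$(\kappa^*,y^*)$ has law $\eta^\phi\otimes\gamma^\phi$. In particular,
$\eta^\phi$ is a probability measure.
\end{lemma}

It remains to see that $\kappa(t)$ and $y(t)$ arise from $M(t)$ in nearly the
same way. We drop the argument $t$ and work on the event that all $l_i$ are
positive. Put
\[
d_{ij}=(\phi_i-v_i)-(\phi_j-v_j)=(y_i-y_j)/\sqrt{l_{i_0}}.
\]
From $l_i=l_{i_0}e^{2v_i}$ we get
$\frac12W_{ij}\sqrt{l_il_j}=l_{i_0}\omega_{ij}(v)$ and
$q_{ij}l_i=l_{i_0}\omega_{ij}(v)e^{-d_{ij}}$. Subtracting and dividing by
$\sqrt{l_{i_0}}$ gives the exact identity
\begin{equation}\label{eq:key}
\frac{M}{\sqrt{l_{i_0}}}=\kappa+c\nabla y,\qquad\text{where}\quad
c_{ij}=\omega_{ij}(v)\int_0^1e^{-rd_{ij}}\,dr>0.
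\end{equation}
By \eqref{eq:lln}, $c\to\omega$ almost surely. The centering in \eqref{eq:obs}
is symmetric in $i$ and $j$, and $k$ counts the steps of a path from $b$ to
$Z_t$. Hence
\[
\dv\kappa=\frac{\dv k}{\sqrt{l_{i_0}}}
=\frac{1_{\{b\}}-1_{\{Z_t\}}}{\sqrt{l_{i_0}}}\longrightarrow0
\qquad\text{almost surely.}
\]
Applying $\dv_0$ to \eqref{eq:key} and solving, we find
\[
y=\Lambda_c^{-1}\Big(\dv_0\frac{M}{\sqrt{l_{i_0}}}-\dv_0\kappa\Big),\qquad
\kappa=\frac{M}{\sqrt{l_{i_0}}}-c\nabla y.
\]
Thus $(\kappa,y)$ is a continuous function of
$(M/\sqrt{l_{i_0}},c,\dv_0\kappa)$, and the value of this function at
$(\xi,\omega,0)$ is $(\kappa^*,y^*)$. By Lemma \ref{le:noise}, \eqref{eq:lln},
and Slutsky's theorem, $S(t)$ converges in law to $(\kappa^*,y^*,\phi,X)$, with
$X$ independent of $(\kappa^*,y^*)$. Lemma \ref{le:split} identifies this law.
\ \rule{0.5em}{0.5em}

\section{Proof for two timescales}\label{sec:double}

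\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:mixture} and \ref{thm:single}, every factor in
\eqref{eq:product} is a probability measure. Hence so is $\mubig$.

Take any sequence of pairs $\sigma,\sigma'\to\infty$ with
$\sigma/\sigma'\to\lambda\in[0,\infty)$. First fix $\phi$ and work under
$P_{i_0}^\phi$. Let
\[
S=\big(\kappa,y,v,(Z_\sigma,T)\big),\qquad
S'=\big(\kappa',y',u,(Z_{\sigma+\sigma'},T')\big)
\]
be the vectors of Theorem \ref{thm:single} for the intervals $[0,\sigma]$ and
$[\sigma,\sigma+\sigma']$. In particular, $y'=\sqrt{l'_{i_0}}(\phi-u)$. For
bounded continuous $g,g'$, the Markov property gives
\[
\Ex_{i_0}^\phi[g(S)g'(S')]
=\Ex_{i_0}^\phi\Big[g(S)\,\Ex_{Z_\sigma}^\phi[g'(S(\sigma'))]\Big].
\]
Theorem \ref{thm:single} has the same limit for each of the finitely many
starting points. So $(S,S')$ converges in law to two independent copies of that
limit. Also $P_{i_0}^\phi(O_{\sigma,\sigma'})\to1$, and on this event
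\[
s=y-\sqrt{l_{i_0}/l'_{i_0}}\;y',\qquad
\frac{l_{i_0}}{l'_{i_0}}
=\frac{\sigma}{\sigma'}\cdot\frac{\sum_ie^{2u_i}}{\sum_ie^{2v_i}}.
\]
The last ratio tends to $\lambda$ in probability. If $y_1,y_2$ are independent
with the centered Gaussian law $\gamma^\phi$, then $y_1-\sqrt\lambda\,y_2$ has
the law of $\sqrt{1+\lambda}\,y_1$. Consequently, under $P_{i_0}^\phi$, the
vector $\Xi_{\sigma,\sigma'}$ with $s$ replaced by $s/\sqrt{1+\lambda}$
converges in law to
\[
\delta_\phi(du)\,\delta_\phi(dv)\;\gamma^\phi(ds)\;
\eta^\phi(d\kappa)\,\eta^\phi(d\kappa')\;\tau^\phi(i_1,T)\,\tau^\phi(i_1',T').
\]
Now integrate over $\phi$ with respect to $\nu$. By Theorem \ref{thm:mixture}
and bounded convergence, $P_{i_0}(O_{\sigma,\sigma'})\to1$, and the same vector
converges in law under $P_{i_0}$ to the measure \eqref{eq:product}, which is
$\mubig$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{le:mass}: mass at large weights}\label{app:mass}

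Let $\phi$ have law $\gamma_{C,a}$, and let $\zeta$ be standard normal. For an
edge $e=\{i,j\}$, put $\nabla_e=\phi_i-\phi_j$, with either sign. This is a
centered Gaussian variable. Its variance is at most $1/C_e$, because the
quadratic form in \eqref{eq:gamma} dominates $C_e\nabla_e^2$. Comparing
\eqref{eq:nu} with \eqref{eq:gamma}, we have $N(C,a)=\Ex[e^{A-B}]$, where
\[
A=\frac12\log\frac{\Delta(C^\phi)}{\Delta(C)}-\sum_{i\ne a}\phi_i,\qquad
B=\sum_{e\in E}C_e\,g(\nabla_e),\qquad g(x)=\cosh x-1-\frac{x^2}2\ge0.
\]
A spanning tree has $n$ edges, so
$|A|\le2n\max_i|\phi_i|\le2n\sum_e|\nabla_e|$. H\"older's inequality gives
\[
\log\Ex[e^{|A|}]\le\log\Ex\big[e^{2n|E||\zeta|/\sqrt\alpha}\big]
=:\varepsilon_1(\alpha).
\]
The power series of $g$ shows that $g(x)$ increases with $|x|$ and that
$r\,g(x/\sqrt r)$ decreases with $r>0$. Hence
\[
\Ex[B]\le|E|\,\alpha\,\Ex\big[g(\zeta/\sqrt\alpha)\big]
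=|E|\,\alpha\Big(e^{1/(2\alpha)}-1-\frac1{2\alpha}\Big)=:\varepsilon_2(\alpha).
\]
Both functions are finite and tend to $0$ as $\alpha\to\infty$. Since $B\ge0$,
we have $\log N(C,a)\le\varepsilon_1(\alpha)$. By Jensen's inequality,
$\log N(C,a)\ge-\Ex|A|-\Ex B\ge-\varepsilon_1(\alpha)-\varepsilon_2(\alpha)$.
Take $\varepsilon=\varepsilon_1+\varepsilon_2$. \ \rule{0.5em}{0.5em}

\section{Proof of Lemma \ref{le:split}: splitting of white noise}\label{app:split}

We have $\kappa^*\in\cH$ and $\xi=\Phi(\kappa^*,y^*)$, where
$\Phi:\cH\times\Omega_{i_0}\to\R^{\vec E}$ is given by
$\Phi(\kappa,y)=\kappa+\omega\nabla y$. Use
$(x|_{\vec E\setminus\vec T_0},\dv_0x)$ as coordinates of $x\in\R^{\vec E}$.
The values of $x$ on $\vec T_0$ are recovered from these coordinates by
additions and subtractions, working from the leaves towards $i_0$. So this
change of coordinates has determinant $\pm1$. In the new coordinates, $\Phi$ is
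block triangular, with the identity and $\Lambda_\omega$ on the diagonal. Thus
$\Phi$ is bijective and $dx=\Delta(2\omega)\,d\kappa_\cH\,dy$.

For $\kappa\in\cH$, summation by parts gives
$\sum_{(i,j)\in\vec E}\kappa_{ij}(y_i-y_j)=\sum_iy_i(\dv\kappa)_i=0$.
Therefore $x=\Phi(\kappa,y)$ satisfies
\[
\sum_{(i,j)\in\vec E}\frac{x_{ij}^2}{2\omega_{ij}}
=\sum_{(i,j)\in\vec E}\frac{\kappa_{ij}^2}{2\omega_{ij}}
+\sum_{\{i,j\}\in E}\omega_{ij}(y_i-y_j)^2.
\]
The density of $\xi$ has the normalizing factor
$\prod_{e\in E}(2\pi\omega_e)^{-1}$. So the law of $(\kappa^*,y^*)$ is
\[
\frac{\Delta(2\omega)}{\prod_{e\in E}2\pi\omega_e}
\exp\Big(-\sum_{(i,j)\in\vec E}\frac{\kappa_{ij}^2}{2\omega_{ij}}
-\sum_{\{i,j\}\in E}\omega_{ij}(y_i-y_j)^2\Big)\,d\kappa_\cH\,dy.
\]
By \eqref{eq:gamma} and \eqref{eq:eta}, this equals
$\eta^\phi\otimes\gamma^\phi$. Since $\gamma^\phi$ has mass one, so does
$\eta^\phi$. \ \rule{0.5em}{0.5em}

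\section{Standard results used}\label{app:facts}

\begin{fact}{\bf (Matrix-tree theorem \cite{LP})}\label{fact:tree}
For positive edge weights $C$ and $a\in V$, the linear map
$y\mapsto\big(\sum_{j}C_{ij}(y_i-y_j)\big)_{i\ne a}$ on
$\Omega_a\cong\R^{V\setminus\{a\}}$ has determinant $\Delta(C)>0$. It is the
symmetric matrix of the quadratic form $\sum_{\{i,j\}\in E}C_{ij}(y_i-y_j)^2$.
\end{fact}

\begin{fact}{\bf (Finite Markov jump processes \cite[Chapter 3]{N})}\label{fact:ergodic}
An irreducible Markov jump process on a finite set has a unique stationary
distribution. From any initial state, its law at time $t$ converges to this
distribution as $t\to\infty$, and so do, almost surely, the proportions of time
spent in the states.
\end{fact}

\begin{fact}{\bf (Jump rates \cite{Bre})}\label{fact:jump}
Consider a jump process on a finite set whose rates depend on the past and are
bounded on $[0,\sigma]$. With respect to counting measure for the sequence of
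states and Lebesgue measure for the jump times, the density of its path on
$[0,\sigma]$ is the product of the rates of the jumps made, times
$\exp(-\int_0^\sigma\text{total jump rate})$. The number of jumps along a
directed edge minus its integrated rate is a martingale, and so is the integral
of a bounded predictable process against it.
\end{fact}

\begin{thebibliography}{99}

\bibitem{A} D.~Aldous. The random walk construction of uniform spanning trees
and uniform labelled trees. \emph{SIAM J. Discrete Math.} 3 (1990), 450--465.

\bibitem{AT} V.~Anantharam and P.~Tsoucas. A proof of the Markov chain tree
theorem. \emph{Statist. Probab. Lett.} 8 (1989), 189--192.

\bibitem{Bre} P.~Br\'emaud. \emph{Point Processes and Queues: Martingale
Dynamics}. Springer, 1981.

\bibitem{Bro} A.~Broder. Generating random spanning trees. In \emph{Proc. 30th
Symposium on Foundations of Computer Science} (1989), 442--447.

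\bibitem{CZ} A.~Collevecchio and X.~Zeng. A note on recurrence of the vertex
reinforced jump process and fractional moments localization. arXiv:1804.02739.

\bibitem{DV} B.~Davis and S.~Volkov. Continuous time vertex-reinforced jump
processes. \emph{Probab. Theory Related Fields} 123 (2002), 281--300.

\bibitem{DSZ} M.~Disertori, T.~Spencer, and M.~R.~Zirnbauer. Quasi-diffusion in
a 3D supersymmetric hyperbolic sigma model. \emph{Comm. Math. Phys.} 300
(2010), 435--486.

\bibitem{HKST} R.~Huang, D.~Kious, V.~Sidoravicius, and P.~Tarr\`es. Explicit
formula for the density of local times of Markov jump processes.
arXiv:1803.06930.

\bibitem{KR} M.~S.~Keane and S.~W.~W.~Rolles. Edge-reinforced random walk on
finite graphs. In \emph{Infinite Dimensional Stochastic Analysis (Amsterdam,
1999)}, R. Neth. Acad. Arts Sci., 2000, 217--234.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}.
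Cambridge University Press, 2016.

\bibitem{MRT} F.~Merkl, S.~W.~W.~Rolles, and P.~Tarr\`es. Convergence of
vertex-reinforced jump processes to an extension of the supersymmetric
hyperbolic nonlinear sigma model. arXiv:1612.05409.

\bibitem{N} J.~R.~Norris. \emph{Markov Chains}. Cambridge University Press,
1997.

\bibitem{ST} C.~Sabot and P.~Tarr\`es. Edge-reinforced random walk,
vertex-reinforced jump process and the supersymmetric hyperbolic sigma model.
\emph{J. Eur. Math. Soc.} 17 (2015), 2353--2378.

\bibitem{ST2} C.~Sabot and P.~Tarr\`es. Inverting Ray--Knight identity.
\emph{Probab. Theory Related Fields} 165 (2016), 559--580.

\bibitem{STZ} C.~Sabot, P.~Tarr\`es, and X.~Zeng. The vertex reinforced jump
process and a random Schr\"odinger operator on finite graphs. \emph{Ann.
Probab.} 45 (2017), 3967--3986.

\bibitem{Z} M.~R.~Zirnbauer. Fourier analysis on a hyperbolic supermanifold
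with constant curvature. \emph{Comm. Math. Phys.} 141 (1991), 503--522.

\end{thebibliography}

\end{document}
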